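\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,times}

\newtheorem*{theorem_nonumber}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title{Decomposition and Recognition of Signed-Graphic Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize signed-graphic matroids by the minors that arise from the deletion of a cocircuit. The matroid need not be binary and the cocircuit is arbitrary. By deleting cocircuits repeatedly we also obtain a polynomial-time algorithm which decides whether a matrix over $GF(3)$ represents a signed-graphic matroid. The earlier decomposition theorem for binary matroids and non-graphic cocircuits is shown to need the additional condition of regularity, and in that form it follows from ours.
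\end{abstract}

\section{Introduction}

Tutte~\cite{Tutte59,Tutte65} characterized graphic matroids by the way in which the bridges of a cocircuit fit together, and he turned this into a recognition algorithm~\cite{Tutte60}. Papalamprou and Pitsoulis~\cite{PP} applied his method to signed-graphic matroids under two restrictions: the matroid $M$ is binary, and the cocircuit $Y$ is \emph{non-graphic}, that is, $M\backslash Y$ is not graphic. Our first result removes both restrictions. Its terms are defined in Section~\ref{sec:dec}.

\begin{theorem_nonumber}[Decomposition]
Let $Y$ be any cocircuit of a connected matroid $M$. Then $M$ is signed-graphic if and only if $M$ is ternary and there is a set $\cC$ of bridges of $Y$ such that:
\begin{itemize}
\item[(i)] the $Y$-components of the bridges in $\cC$ have signed-graph representations in which $Y$ is the star of a vertex, and no element of $Y$ is a link in two of them;
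\item[(ii)] the union of these signed graphs has an expansion by each remaining bridge, and the expansions can be chosen so that any two at the same vertex avoid each other.
\end{itemize}
\end{theorem_nonumber}

\noindent
Unlike Tutte's criterion, this one involves a choice of representations. It also says nothing when $Y$ has only one bridge. Our second result shows that neither fact is an obstacle to deciding the question efficiently.

\begin{theorem_nonumber}[Recognition]
There is a polynomial-time algorithm which, given a matrix $A$ over $GF(3)$, either finds a signed graph $\Sigma$ with $M(\Sigma)=M[A]$ or correctly reports that there is none.
\end{theorem_nonumber}

The main theorem of~\cite{PP} asserts that a connected binary matroid with a non-graphic cocircuit $Y$ is signed-graphic exactly when $Y$ is bridge-separable and the $Y$-components are graphic, except for one which is signed-graphic. The same statement is quoted in~\cite[Theorem~6]{PV}. These conditions are necessary, but a matroid with 15 elements shows that they are not sufficient (Proposition~\ref{prop:counter}). They become sufficient once $M$ is required to be regular (Corollary~\ref{cor:binary}).

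Beyond the binary case, Pitsoulis and Vretta~\cite{PV} gave a decomposition for quaternary signed-graphic matroids, building on Pagano~\cite{Pagano} and Slilaty and Qin~\cite{SQ}. Musitelli~\cite{Musitelli} recognizes in polynomial time the real matrices that row operations can turn into incidence matrices of signed graphs. This yields recognition of binary signed-graphic matroids~\cite{PPalg}. It does not settle the general case, in which column scaling matters~\cite{Lee}. The existence of an algorithm as in our second theorem would follow from the matroid minors programme of Geelen, Gerards and Whittle~\cite{GGW}, but we know of no published proof. Our algorithm is explicit and does not use that programme. We have not tried to keep its exponent small. With only a rank oracle, no polynomial algorithm exists, by a result of Geelen and Mayhew (see~\cite{Lee}).

Several of our tools adapt older ideas. The gluing of bridges is Tutte's, and the observation that a non-separating non-graphic cocircuit is a star appears for binary matroids in~\cite{PP}. Our reductions are versions of the star--mesh transformation and of the segment--cosegment exchange of~\cite{OSV}. Placing bridges by 2-satisfiability is familiar from algorithms for embedding graphs in the projective plane~\cite{Mohar,MR}.

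Section~\ref{sec:prelim} describes signed graphs in linear-algebraic terms. Section~\ref{sec:dec} proves the decomposition theorem and then treats binary matroids. Section~\ref{sec:rec} develops the reductions, and ends with the recognition theorem.

\section{Preliminaries}\label{sec:prelim}

We follow Oxley~\cite{Oxley} for matroids and Zaslavsky~\cite{Zas} for signed graphs. Vector spaces are over $GF(3)$ unless stated otherwise, and $\spn{A}$ is the span of $A$. Note that three distinct points are collinear exactly when their sum is zero.

\subsection{Signed Graphs}

A \emph{frame} is a basis $\beta=\{b_v\}$ of a space $V$. Its indices are called \emph{vertices}, and the vectors $\pm b_v$ are its \emph{joints}. We write $J(\beta)$ for the set consisting of the joints and $0$. A \emph{coordinate subspace} is one spanned by joints.

An \emph{edge} is a nonzero sum of two joints, which are its two \emph{ends}. Thus an edge is a positive link $\pm(b_u-b_v)$, a negative link $\pm(b_u+b_v)$, or a \emph{half-edge} $\alpha=(-\alpha)+(-\alpha)$, where $\alpha$ is a joint. We count a half-edge as a negative loop with both ends at one vertex. A family of edges is a signed graph, and negating $b_v$ is \emph{switching} at $v$. The \emph{star} of a vertex is the set of edges incident with it.

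A set of edges is \emph{balanced} if it has no negative cycle. Equivalently, switching can make all of its members positive links. A vertex is \emph{balancing} if its deletion leaves a balanced graph. The following facts are standard~\cite{Zas,SQ}.

\begin{proposition}\label{prop:basic}
Let $A$ be a set of edges.
\begin{itemize}
\item[(i)] If $A$ is connected as a matroid, then it is connected as a graph.
\item[(ii)] If $A$ is a connected unbalanced graph, it spans the coordinate subspace of its vertices. If $A$ is balanced, its matroid is the cycle matroid of its graph.
\item[(iii)] The nonzero images of the joints in $V/\spn{A}$ are the joints of a frame, whose vertices are the balanced components of the spanning subgraph with edge set $A$. This defines the contraction $\Sigma/A$.
\item[(iv)] If $A$ has a balancing vertex, or if all its negative cycles are half-edges, then its matroid is graphic.
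\end{itemize}
\end{proposition}

\subsection{Signed-Graphic Matroids}

Signed-graphic matroids are ternary. We regard the elements of a ternary matroid $M$ as vectors, taken up to sign, that span a space $V$. The minor $M.X=M/(E-X)$ then lives in $V/\spn{E-X}$.

A \emph{representation} of $M$ is a signed graph $\Sigma$ with $M(\Sigma)=M$ and with $r(M)$ vertices. Every signed-graphic matroid has one: delete a vertex from each balanced component and keep its links as half-edges. Ternary matroids are uniquely representable over $GF(3)$~\cite{Oxley}. Hence the representations of a loopless $M$ are the signed graphs given by those frames of $V$ in which every element is an edge. If $M$ is connected, the signed graph determines the frame up to one global sign.

We use three facts about graphic matroids.
\begin{itemize}
\item A ternary matroid is graphic if and only if it has no minor $U_{2,4}$, $M^*(K_5)$ or $M^*(K_{3,3})$~\cite{Tutte59}.
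\item Graphic matroids can be recognized, and their graphs found, in polynomial time~\cite{Tutte60,Seymour}.
\item If $G$ is connected and $Y$ is a bond with $M(G)\backslash Y$ connected, then $Y$ is a star. Indeed, one side of the bond has no edges.
\end{itemize}

\subsection{Tangled Signed Graphs}

A connected signed graph is \emph{tangled} if it has neither a balancing vertex nor two vertex-disjoint negative cycles. Such a graph has no half-edge.

\begin{theorem}[Pagano~\cite{Pagano}, Slilaty and Qin~\cite{SQ}]\label{thm:tangled}
Every representation of a connected binary matroid that is not graphic is tangled.
\end{theorem}

Call a representation $\Sigma$ \emph{rigid} if it has no half-edge and, for each vertex $v$, the graph $\Sigma-v$ has no balanced component. The second condition says that the edges not incident with $v$ span $\spn{b_u:u\neq v}$.

\begin{lemma}\label{lem:rigid}
If a loopless binary matroid is not graphic and its simplification is $3$-connected, then all its representations are rigid.
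\end{lemma}
\begin{proof}
A representation $\Sigma$ is tangled, so it has no half-edge. Suppose that $K$ is the vertex set of a balanced component of $\Sigma-v$. Since $v$ is not balancing, $\Sigma-v$ has another component. The coordinate subspaces on $K\cup\{v\}$ and on the complement of $K$ are therefore proper. Together they contain all elements, and they meet in dimension one. This contradicts $3$-connectivity.
\end{proof}

\section{Decomposition}\label{sec:dec}

In Sections~\ref{sec:bridges} and~\ref{sec:bonds}, $M$ is a connected ternary matroid on $E$.

\subsection{Bridges}\label{sec:bridges}

Let $F$ be a proper flat and put $X=E-F$. The \emph{bridges} of $X$ are the components of $M\backslash X$. The \emph{$X$-component} of a bridge $B$ is $M_B=M.(X\cup B)$. Let $V_B$ and $V_0$ be the spaces of $M_B$ and $M.X$. Since $\spn{F}=\bigoplus_B\spn{B}$, we have:
\begin{equation}\label{eq:fibre}
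\parbox{0.82\textwidth}{a vector of $V$ is the same thing as a vector of $V_0$ together with one lift of it to each $V_B$.}
\end{equation}

Let $\Sigma_0$ be a representation of $M.X$ with frame $\beta_0$, and let $\Omega_j$ be the set of ends at a vertex $j$. An \emph{expansion} of $\Sigma_0$ by $B$ at $j$ is a representation of $M_B$ in which $B$ is a connected graph of positive links, and which becomes $\Sigma_0$ when $B$ is contracted to the vertex $j$. Its frame consists of one lift of each $b_i$ with $i\ne j$, and of $r(B)+1$ lifts of $b_j$, which are the vertices of $B$.

An expansion places each end in $\Omega_j$ at a vertex of $B$. For the two ends of a half-edge, we regard the choice of which is which as part of the expansion. Thus an expansion partitions $\Omega_j$ into \emph{classes}. Two expansions at $j$ \emph{avoid} each other if a class of one and a class of the other together cover $\Omega_j$.

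\begin{lemma}\label{lem:glue}
The matroid $M$ has a representation $\Sigma$ with $F$ balanced and $\Sigma/F=\Sigma_0$ if and only if one can choose an expansion for every bridge so that any two at the same vertex avoid each other. Given the expansions, $\Sigma$ can be built in polynomial time.
\end{lemma}
\begin{proof}
Given $\Sigma$, switch so that $F$ is positive. The bridges are the blocks of $F$, and contracting all bridges other than $B$ gives an expansion by $B$. Let $B$ and $B'$ be blocks in one component of $F$. Let $u$ be the vertex of $B$ nearest to $B'$, and $u'$ the vertex of $B'$ nearest to $B$. Every vertex of the component has $u$ as its nearest vertex in $B$, or $u'$ as its nearest vertex in $B'$. Hence the two expansions avoid each other.

For the converse, fix a vertex $j$ and an end $\omega\in\Omega_j$. For a bridge $B$ expanded at $j$, let $o_B$ be the vertex of $B$ that receives $\omega$, and let $N_B$ be the set of ends placed at its other vertices. Order these bridges by non-increasing $|N_B|$. Break ties by putting first those with at most two classes.

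We claim that if $B'$ precedes $B$, then $N_B$ lies in a single class of $B'$. Take classes $K$ of $B$ and $K'$ of $B'$ that cover $\Omega_j$. If $\omega\in K$, then $N_B\subseteq K'$. Otherwise $\omega\in K'$ and $N_{B'}\subseteq K\subseteq N_B$, so these three sets are equal. Then $B$ has two classes, and by the tie-breaking rule so has $B'$. Thus $N_B$ is a class of $B'$.

Now build a connected graph $G_j$, starting from one vertex that carries all of $\Omega_j$, and adding the bridges in order as blocks. We maintain the following property. For each end and each block, the vertex of the block nearest to that end is the one specified by the expansion. When $B$ is to be added, the claim shows that all ends in $N_B$ are at one vertex $w$, because distinct vertices have distinct nearest vertices in some block. If $N_B$ is empty, take any $w$. Identify $o_B$ with $w$, and move the ends in $N_B$ to their places in $B$. The property is preserved.

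For each vertex $w$ of $G_j$, define $b_w\in V$ by~\eqref{eq:fibre}. Its image in $V_0$ is $b_j$. Its image in $V_B$ is the frame vector of the vertex of $B$ nearest to $w$ if $B$ is expanded at $j$, and is the unique lift of $b_j$ in the frame of the expansion otherwise. Comparing images in every $V_B$ shows that an element of $F$ joining $w$ and $w'$ equals $\pm(b_w-b_{w'})$. It also shows that an element of $X$ is the sum of the vectors at its two ends, with the signs that these ends have in $\Sigma_0$. So the vectors $b_w$ span $V$. There are $|\beta_0|+\sum_B r(B)=\dim V$ of them, and they form the required frame.
\end{proof}

\subsection{Cocircuits and Bonds}\label{sec:bonds}

Let $Y$ be a cocircuit and $y$ a linear functional with support $Y$. Choose signs so that $y(e)=1$ for $e\in Y$. Contracting some bridges of $Y$ leaves a connected matroid. Indeed, $Y$ remains a cocircuit, and a component not containing $Y$ would be a bridge that is a separator of $M$.

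A \emph{system of cores} is a set $\cC$ of bridges of $Y$, possibly empty, together with a representation $\Sigma_C$ of $M_C$ for each $C\in\cC$. We require that $Y$ be the star of a vertex $s$ in each $\Sigma_C$, and that no element of $Y$ be a link in two of them. The \emph{union} $\Sigma_0$ consists of the disjoint graphs $\Sigma_C-s$ and one further vertex $s$. An element of $Y$ that is a link in some $\Sigma_C$ is the same link in $\Sigma_0$. The other elements of $Y$ are half-edges at $s$.

The union represents $M.X$, where $X=Y\cup\bigcup\cC$. To see this, normalize $y(b_s)=1$ in each $\Sigma_C$. By~\eqref{eq:fibre}, applied to the cocircuit $Y$ of $M.X$, these vectors are the images of a single vector $b_s$. For $e\in Y$, the vector $e-b_s$ has at most one nonzero component in $\bigoplus_{C\in\cC}\spn{C}$, and that component is a joint. The bridges of $X$ are the bridges of $Y$ outside $\cC$.

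\begin{theorem}\label{thm:dec}
Let $Y$ be any cocircuit of a connected ternary matroid $M$. Then $M$ is signed-graphic if and only if there is a system of cores whose union has an expansion by each remaining bridge, such that any two expansions at the same vertex avoid each other.
\end{theorem}
\begin{proof}
Sufficiency follows from Lemma~\ref{lem:glue}. For necessity, let $\Sigma$ represent $M$. Choose a minimal set $\cC$ of bridges such that the union $F$ of the other bridges is balanced, and put $\Sigma_0=\Sigma/F$. By minimality, each $C\in\cC$ is unbalanced in $\Sigma_0$. It is also connected, so it spans the coordinate subspace of its vertices.

These subspaces are independent and their sum is the hyperplane $\ker y$. Hence the members of $\cC$ are vertex-disjoint in $\Sigma_0$, they miss exactly one vertex $s$, and $Y$ is the star of $s$. Contracting all members of $\cC$ other than $C$ gives a representation $\Sigma_C$ of $M_C$. An element of $Y$ is a link in $\Sigma_C$ only if it joins $s$ to $C$ in $\Sigma_0$. We thus have a system of cores with union $\Sigma_0$, and Lemma~\ref{lem:glue} supplies the expansions.
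\end{proof}

A bridge that has an expansion is graphic, so every non-graphic bridge is a core.

\subsection{Binary Matroids}

For binary $M$, Tutte's partition $\pi(B)$ of $Y$ consists of the parallel classes of $Y$ in $M_B$. The cocircuit $Y$ is \emph{bridge-separable} if its bridges can be divided into two families such that, for any distinct $B,B'$ in one family, a member of $\pi(B)$ and a member of $\pi(B')$ cover $Y$. The conditions of~\cite{PP} are:
\begin{itemize}
\item[(a)] $Y$ is bridge-separable;
\item[(b)] one $Y$-component is signed-graphic and all the others are graphic.
\end{itemize}

\begin{proposition}\label{prop:counter}
There is a connected binary matroid which is not signed-graphic, although it has a non-graphic cocircuit satisfying {\rm(a)} and {\rm(b)}.
\end{proposition}
\begin{proof}
Let $G$ consist of a copy of $K_4$, a disjoint $4$-cycle $Y=y_1y_2y_3y_4$, and a perfect matching between their vertex sets. It arises from $K_5$ by replacing a vertex with a small cycle, so it embeds in the projective plane. Slilaty~\cite{Slilaty} proved that the cographic matroid of a $2$-connected projective-planar graph is signed-graphic. In particular $M^*(G)$ is signed-graphic.

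Extend the incidence matrix of $G$ over $GF(2)$ by the column $f=y_1+y_3$. Let $N$ be the resulting connected matroid, and put $M=N^*$. Then $N/Y$ is $M(K_5)$ together with the loop $f$. So $Y$ is a non-graphic cocircuit of $M$ with exactly two bridges, and (a) holds trivially. One $Y$-component is $M^*(G)$. The other is the dual of $N|(Y\cup f)\cong M(K_4\backslash e)$, which is graphic. Thus (b) holds.

Now contract the matching in $N$ and delete $Y$. What remains is the incidence matrix of $K_4$ with an all-ones column, which represents $F_7$. Hence $M$ is not ternary, and so it is not signed-graphic.
\end{proof}

The sufficiency proof in~\cite{PP} assembles a signed graph and then treats its matroid as binary. Expanding a vertex can, however, create two disjoint negative cycles. The correct statement is as follows.

\begin{corollary}\label{cor:binary}
A connected binary matroid $M$ with a non-graphic cocircuit $Y$ is signed-graphic if and only if it is regular and satisfies {\rm(a)} and {\rm(b)}.
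\end{corollary}
\begin{proof}
Let $C$ be a non-graphic bridge. In any representation of a matroid having $M|C$ as a restriction, $C$ is unbalanced and has no balancing vertex.

Suppose that $\Sigma$ represents $M$. Then $M$ is ternary, and hence regular. Take $F$ and $\Sigma_0$ as in the proof of Theorem~\ref{thm:dec}. Since $\Sigma_0$ is tangled, $C$ is the only core. Let $S$ be the component of $F$ that contracts to $s$. As $C$ has $r(C)$ vertices in both $\Sigma$ and $\Sigma_0$, every other component $S_v$ of $F$ contains exactly one vertex $v$ of $C$.

Since $\Sigma$ is tangled, every negative cycle meets $C$ in at least two vertices. Hence $Y$ is the cut between $S$ and the rest of $\Sigma$, and $S$, $S_v$ and the edges between them form a balanced graph for each $v$. This has two consequences. First, for a bridge $B\neq C$, contracting the other bridges leaves no negative cycles except half-edges, so $M_B$ is graphic. Second, for any bridge $B$, two edges of $Y$ are parallel in $M_B$ if their ends in the component of $\Sigma\backslash Y$ containing $B$ have the same nearest vertex in $B$. The first paragraph of the proof of Lemma~\ref{lem:glue} now gives (a), with one family for each of the two components of $\Sigma\backslash Y$.

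Conversely, let $M$ be regular and assume (a) and (b). The exceptional $Y$-component is $M_C$. Let $\Sigma_0$ represent it. Then $C$ spans a coordinate hyperplane, so $Y$ is the star of a vertex $s$. We take $C$ as the only core. Since $\Sigma_0$ is tangled, each member of $\pi(C)$ is the set of all links from $s$ to some vertex $v$. Switch so that these links are $b_s+b_v$.

For $B\ne C$, the cocircuit $Y$ is a star in a graph for $M_B$. Hence $V_B$ has a frame in which $B$ is connected and positive, and each $e\in Y$ is a frame vector $p_e$. Using~\eqref{eq:fibre}, write the vectors of $M.(Y\cup C\cup B)$ as pairs. In what follows, $p$ runs over the frame of $V_B$.

If $B$ is not in the family of $C$, use the vectors $(b_s,p)$ and the vectors $(b_u,0)$ for $u\neq s$. They give an expansion at $s$ with partition $\pi(B)$. These expansions avoid each other by (a).

If $B$ is in the family of $C$, take $K\in\pi(C)$ and $L\in\pi(B)$ with $K\cup L=Y$. Let $K$ join $s$ to $v$, and let $o=p_e$ for $e\in L$. The vectors $(b_s,o)$, $(b_v,p-o)$ and $(b_u,0)$ for $u\neq s,v$ give an expansion at $v$. Its classes are the members of $\pi(B)$ other than $L$, and one class containing all remaining ends at $v$.

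Let $B'$ be another bridge expanded at this $v$, and let $P\in\pi(B)$ and $P'\in\pi(B')$ cover $Y$. Since $M_C$ is connected, there is an element of $Y-K$, and by symmetry we may assume that it lies in $P$. Then $P=L$, so $Y-L\subseteq P'$. The two expansions therefore avoid each other, and Theorem~\ref{thm:dec} applies.
\end{proof}

\section{Recognition}\label{sec:rec}

When a vertex is deleted, we must remember that its neighbours could be joined to a common vertex. We first generalize the problem so that this information can be recorded.

\subsection{Clusters}

A \emph{system} $\cP$ is a finite family of subsets of $V$, called \emph{clusters}, each considered up to translation. A frame $\beta$ \emph{realizes} a cluster $P$ if $P\subseteq c+J(\beta)$ for some $c$. It realizes $\cP$ if it realizes every cluster. In particular, $\{0,a\}$ is realized exactly when $a$ is an edge, and $\{0,a,-a\}$ exactly when $a$ is a joint. By Proposition~\ref{prop:basic}(iii), contracting edges preserves realization.

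Let $M=M(\cP)$ be the simple matroid whose ground set $E$ consists of the nonzero differences between points of a common cluster. We always require that $M$ be connected and span $V$, and we put $r=\dim V$. Every realization of $\cP$ is a representation of $M$.

An element is \emph{prescribed} if it is the direction of three collinear points of a cluster. Three collinear points of $J(\beta)$ have the form $0,\alpha,-\alpha$. So a prescribed element is a joint in every realization. An \emph{anchor} is a connected flat that is non-graphic or contains a prescribed element. By Proposition~\ref{prop:basic}, \emph{an anchor spans a coordinate subspace in every realization}.

\begin{lemma}\label{lem:clique}
Let $P$ be a cluster with no three collinear points, all of whose differences are links of $\beta$. Then $\beta$ fails to realize $P$ exactly when $P$ is a translate of $\{0,\alpha+\alpha',\alpha'+\alpha'',\alpha''+\alpha\}$ for joints $\alpha,\alpha',\alpha''$ at three distinct vertices.
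\end{lemma}
\begin{proof}
Assume that $0\in P$. Any two nonzero points of $P$ are links that differ by a link and are not opposite. Hence they have exactly one joint as a common end. A family of pairwise intersecting pairs either has a common member or is a triangle. If $\alpha$ is a common member, then $P\subseteq\alpha+J(\beta)$. A triangle gives the exceptional set. On that set the coordinate of $\alpha$ takes two values twice each, which cannot happen in a realized cluster.
\end{proof}

\subsection{Non-Graphic Cocircuits}

Let $Y$ be a cocircuit of $M$ with functional $y$, and put $H=\ker y$. Let $Q$ be the set of elements of $Y$, with signs chosen so that $y=1$ on $Q$. A \emph{$Y$-frame} is a frame $\beta'\cup\{z\}$, where $\beta'$ is a frame of $H$ and $y(z)=1$.

A cluster is \emph{level} if $y$ is constant on it. Every other cluster $P$ has one of the following types.
\begin{itemize}
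\item[(A)] The functional $y$ is constant on $P$ except at one point.
\item[(B)] $P$ consists of three non-collinear points with distinct values of $y$.
\item[(C)] $P$ is a collinear triple or has at least four points, $y$ takes three values on $P$, and two of them are taken only once, at $p$ and $p'$. We say that $P$ \emph{forces} the vector $\pm(p-p')$ that lies in $Q$.
\item[(D)] None of the above holds.
\end{itemize}

\begin{lemma}\label{lem:elim}
A $Y$-frame $\beta'\cup\{z\}$ realizes $\cP$ if and only if no cluster has type {\rm(D)}, the frame $\beta'$ realizes the level clusters, $Q\subseteq z+J(\beta')$, and every forced vector equals $z$.
\end{lemma}
\begin{proof}
On $c+J(\beta'\cup\{z\})$ the functional $y$ is constant except at $c\pm z$. This gives necessity. For sufficiency we exhibit a suitable $c$ for each type. In each case the required inclusion follows from $Q\subseteq z+J(\beta')$.

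In type (A), let $p$ be the exceptional point. Take the point $c=p\pm z$ at which $y$ has its value on $P-\{p\}$. In type (C), take the third point of the line through $p$ and $p'$. In type (B), label the points so that $y(p_i)=i$. Then $p_1-p_0$, $p_2-p_1$ and $p_0-p_2$ are three collinear points of $Q$, so one of them is $z$. If, say, $z=p_1-p_0$, take $c=p_0-z=p_1+z$.
\end{proof}

We say that the deletion of $Y$ \emph{fails} if some cluster has type (D), if two different vectors are forced, or if $|Q|>2r-1$. Otherwise we define a system $\cP\circ Y$ in $H$. It consists of the level clusters, the cluster $Q$ and, if a vector $z$ is forced, the clusters $\{0,q-z,z-q\}$ for $q\in Q-\{z\}$.

By Lemma~\ref{lem:elim}, $\cP$ is realized by a $Y$-frame if and only if the deletion does not fail and $\cP\circ Y$ is realizable. Suppose that several points of a non-level cluster have the same value of $y$. Subtracting them from a point with another value shows that they reappear in $Q$, up to translation and sign. So $M(\cP\circ Y)$ contains $M\backslash Y$, and prescribed elements outside $Y$ remain prescribed.

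\begin{lemma}\label{lem:valid}
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $E-Y$ is an anchor;
\item[(ii)] $Y$ has rank two and is disjoint from an anchor;
\item[(iii)] $|Y|=2$ and no element is prescribed.
\end{itemize}
If $\cP$ is realizable, then it is realized by a $Y$-frame. Moreover, $M(\cP\circ Y)$ is connected whenever it is defined.
\end{lemma}
\begin{proof}
Case (i) is immediate. In the other cases put $L=\spn{Y}$, and let $d$ span $L\cap H$. Then $|Y|\le3$, and $M(\cP\circ Y)$ contains $(E-Y)\cup d$. A separation $H_1\oplus H_2$ of this set with $d\in H_1$ would give a separation $(H_1+L)\oplus H_2$ of $M$. This proves connectivity.

Let $\beta$ realize $\cP$. Put $S=\{v:y(b_v)\neq0\}$, and switch so that $y(b_v)=1$ on $S$. In case (ii) the vertices of the anchor lie outside $S$, so some link joins $S$ to its complement. This link belongs to $Y$ and is not prescribed.

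Suppose first that $Q=\{f,f'\}$. We may assume that $f'$ is not prescribed. Contract $f'$ and identify $V/\spn{f'}$ with $H$. We obtain a frame $\beta'$ of $H$ that realizes the level clusters. In it $f-f'=\alpha+\alpha'$ for some $\alpha,\alpha'\in J(\beta')$, and we may take $\alpha=0$ if $f$ is prescribed. For $z=f-\alpha$ we have $Q\subseteq z+J(\beta')$. A non-level cluster contributes at least three points to $Q$ unless it has type (A) or is a collinear triple. A collinear triple forces $f$, and in that case $z=f$. So Lemma~\ref{lem:elim} applies.

Now let $|Y|=3$, so that we are in case (ii). Every vertex that meets $Y$ meets at least two of its edges. Hence either $L$ is a coordinate subspace or $Y$ is a balanced triangle.

If $L$ is a coordinate subspace, then $L=\spn{b_u,b_w}$ with $u\in S$ and $w\notin S$. The elements outside $Y$ that meet $S$ are positive links within $S$. Their span meets the span of the other elements trivially, so by connectivity there are none. Thus $S=\{u\}$, and $\beta$ is already a $Y$-frame.

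If $Y$ is a balanced triangle, we may write $Y=\{b_u+b_v,\ b_u-b_w,\ b_v+b_w\}$ with $u,v\in S$ and $w\notin S$. Consider the following frame of $H$:
\[
\beta'=\{b_t:t\notin S\}\cup\{b_t-b_u-b_w:t\in S-\{u\}\}.
\]
Up to translation and sign, a level cluster consists either of points of $J(\beta)\cap H$ or of vectors $b_t$ with $t\in S$. Translation by $-b_u-b_w$ carries the latter into $J(\beta')$. So $\beta'$ realizes the level clusters. It also has $d=\pm(b_v-b_u-b_w)$ as a joint, so $Q\subseteq z+J(\beta')$ for any $z\in Q$.

Finally, a non-level cluster lies in a translate of $L$, and $L$ contains no joint of $\beta$. Since $\beta$ realizes the cluster, it is affinely independent, and so has type (A) or (B). Again Lemma~\ref{lem:elim} applies.
\end{proof}

The next lemma shows that a suitable cocircuit can be found, with one exception.

\begin{lemma}\label{lem:ear}
Any proper anchor can be enlarged in polynomial time to a proper anchor $U$ such that one of the following holds:
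\begin{itemize}
\item[(i)] $U$ is a hyperplane;
\item[(ii)] some cocircuit of rank two is disjoint from $U$;
\item[(iii)] $E-U$ is independent and $M/U\cong U_{2,4}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $U$ be the current anchor, and suppose that $k=r(M/U)\geq2$. Call $Z\subseteq E-U$ \emph{useful} if it does not span $M/U$ and $\spn{Z}\cap\spn{U}\ne0$. In that case the component of $\cl(U\cup Z)$ containing $U$ is a larger proper anchor. Whenever a useful set appears below, we enlarge $U$ and start again.

Since $M$ is connected, some fundamental circuit $C$ of $M/U$ is independent in $M$. Choose signs so that $\sum_{f\in C}f=c$ is a nonzero vector of $\spn{U}$. The set $C$ is useful unless $|C|=k+1$, so assume the latter. For $g\in E-U-C$, write $g=\sum_{f\in C}\lambda_ff+u$ with $u\in\spn{U}$. If the coefficients $\lambda_f$ take a value $\tau$ at least twice, then
\[
g-\sum_{\lambda_f\neq\tau}(\lambda_f-\tau)f=u+\tau c .
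\]
The elements on the left form a dependent set of size at most $k$ in $M/U$. This set is useful unless $u+\tau c=0$. So we may assume that at most one value $\tau$ is repeated, and that $u+\tau c=0$ for it. As $M$ is simple, a repeated value gives $g=\pm(f-f')$ for two elements $f,f'$ of $C$.

If $k\geq3$, some value is repeated for every $g$. If $k=2$, no value is repeated, so all the elements $g$ are parallel in $M/U$, and any two of them form a useful set. Thus for $k=2$ there is at most one $g$. If it exists, either $C\cup g$ is independent and (iii) holds, or again $g=\pm(f-f')$.

It remains to treat the case in which each $g$ corresponds to a pair $\{f,f'\}\subseteq C$. Suppose that two pairs meet, say $g=f_1-f_2$ and $g'=f_2-f_3$. Then $g-g'=f_1+f_2+f_3$, so $(C-\{f_1,f_2,f_3\})\cup\{g,g'\}$ is useful. Hence the pairs are disjoint, and each set $\{f,f',g\}$ is a cocircuit of rank two. If there is no $g$, any two elements of $C$ form a cocircuit.
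\end{proof}

\begin{theorem}\label{thm:reduce}
Given a system $\cP$ and a proper anchor, one can in polynomial time either show that $\cP$ is not realizable, or construct a system of smaller rank that is realizable exactly when $\cP$ is. The new system has $O(r)$ additional points. It retains the elements of the anchor and their prescriptions, and its realizations can be extended to realizations of $\cP$ in polynomial time.

Consequently, a system with a prescribed element can be realized, or shown not to be realizable, in polynomial time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:ear}. In cases (i) and (ii), delete the corresponding cocircuit, using Lemmas~\ref{lem:elim} and~\ref{lem:valid}.

In case (iii), put $K=E-U$ and $L=\spn{K}\cap\spn{U}$, so that $\dim L=2$. No triangle of $M$ meets $K$. Hence a cluster with a difference in $K$ is a pair or a collinear triple. In a realization there are two vertices $v,v'$ outside $U$, and
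\[
K=\{b_v+b_{v'},\ b_v-b_{v'},\ b_v+\alpha,\ b_{v'}+\alpha'\}
\]
with $\alpha,\alpha'\in J(\beta)\cap\spn{U}$. Since $K$ is independent, $\alpha$ and $\alpha'$ are joints spanning $L$. We therefore reject $\cP$ if an element of $K$ is prescribed. Otherwise we replace the clusters having a difference in $K$ by the four clusters $\{0,a\}$, where $\pm a$ runs over $L-\{0\}$. If $\cP$ is realizable, so is this system in $\spn{U}$.

Conversely, in a realization of the new system $L$ is a coordinate subspace, say with joints $\alpha$ and $\alpha'$. The four triples in $K$ span four distinct directions of $L$. So we can write $K=\{e,e',g,g'\}$ with $\alpha\in\spn{e,g,g'}$ and $\alpha'\in\spn{e',g,g'}$. For suitable signs, $e-\alpha$ and $e'-\alpha'$ form a basis of $\spn{g,g'}$. Adding them to the frame gives a realization of $\cP$.

For the last assertion, a prescribed element is a proper anchor when $r\geq2$, and every system of rank one is realizable.
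\end{proof}

\subsection{Graphic Cocircuits}

We now consider systems in which no proper anchor is at hand. The plan is to find either a joint, which can then be prescribed, or a small rigid contraction, for which Lemma~\ref{lem:glue} can be tested directly.

\begin{lemma}\label{lem:2sat}
Let $\cP$ have no prescribed element, and let $F$ be a proper flat with $r(M/F)\le6$. In polynomial time one can either find a realization of $\cP$, or conclude that no realization $\Sigma$ has $\Sigma/F$ rigid.
\end{lemma}
\begin{proof}
The space $V/\spn{F}$ has a bounded number of frames. We try each frame $\beta_0$ that realizes the images of the clusters and gives a rigid representation $\Sigma_0$ of $M/F$. If $\Sigma/F=\Sigma_0$, then $F$ is balanced in $\Sigma$. Otherwise an edge from an unbalanced component of $F$ to a balanced one would become a half-edge. So we test the condition of Lemma~\ref{lem:glue}.

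Consider a bridge $B$ and a vertex $j$. In an expansion by $B$ at $j$, the links of $\Sigma_0$ that miss $j$ impose linear equations on the lifts of the $b_i$ with $i\ne j$. By rigidity these have at most one solution. If they have one, each link $e$ at $j$ determines the lift $p_e$ of $b_j$ at which its end must be placed. Thus the partition of $\Omega_j$ depends only on $B$ and $j$.

An expansion then exists exactly when the vectors $p_e$ together with $B$ form a graphic matroid. Necessity follows from Proposition~\ref{prop:basic}(iv). For sufficiency, the $p_e$ form a cocircuit with connected complement $B$, hence a star. Deleting the centre of this star gives the required lifts of $b_j$. So all possible vertices and partitions for each bridge can be computed in polynomial time.

Call $B$ \emph{constant} if every parallel class of $M/F$ remains parallel in $M_B$. If a class does not remain parallel, then $B$ can be expanded only at one of the two vertices of that class. The partitions of a constant bridge are formed from whole parallel classes. Hence constant bridges have boundedly many \emph{types}, where a type lists the possible vertices and their partitions.

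In a valid placement, suppose that a bridge of some type is at a vertex where its partition has at most two classes. Then all bridges of that type can be moved to that vertex. If this does not happen, no two bridges of that type share a vertex, because two equal partitions with at least three classes do not avoid each other. In that case the type has at most six members. It therefore suffices to try a bounded number of placements of the constant bridges. Each other bridge has at most two possible vertices, and the constraints concern pairs of bridges. What remains is an instance of 2-satisfiability.

If there is a solution, Lemma~\ref{lem:glue} gives a representation $\Sigma$ of $M$ without half-edges. Suppose that it does not realize some cluster $P$. Then $P$ is exceptional in the sense of Lemma~\ref{lem:clique}, so its three vertices are pairwise joined by links of both signs. As $\Sigma_0$ has no half-edge, these vertices lie in different components of $F$. The image of $P$ is then exceptional for $\beta_0$, contrary to the choice of $\beta_0$.
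\end{proof}

\begin{lemma}\label{lem:line}
Let $M$ be simple, connected and ternary, of rank $r$ and with no series pair. Let $T$ be an independent set such that $M/T$ simplifies to $U_{2,4}$, and assume:
\begin{itemize}
\item[$(*)$] whenever $|D|\le7$, every non-graphic subset of $T\cup D$ spans $M$.
\end{itemize}
In polynomial time one can list some vectors and some flats of corank four with the following property. For every representation $\Sigma$ of $M$, either a listed vector is a joint, or $\Sigma/F$ is rigid for a listed flat $F$.
\end{lemma}
\begin{proof}
A \emph{transversal} consists of one element from each of the four parallel classes of $M/T$. The union of $T$ and a transversal is non-graphic. By $(*)$, no non-graphic subset of such a set $T\cup D$ has a coloop. Fix a representation $\Sigma$. We describe polynomially many choices, one of which gives the required vector or flat.

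\smallskip\noindent\textbf{Step 1: making $T$ a forest.}
As a spanning subgraph of $\Sigma$, the set $T$ consists of two trees and some components with one negative cycle each. Take a transversal $\{e_1,e_2,e_+,e_-\}$, where $e_1$ and $e_2$ are the half-edges of $\Sigma/T$, and let $R$ be its union with $T$. Since $R$ has no coloop, each unicyclic component $K$ meets $e_1$ or $e_2$. Let $f$ be an edge on the cycle of $K$.

If $K$ meets only $e_i$, replace $f$ by $e_i$ in $T$. If $K$ meets both, replace $f$ by the one of $e_+,e_-$ that makes $e_1$ and $e_2$ links of opposite signs in the new contraction. In either case, contracting the new set in $R$ leaves two half-edges and two links forming $U_{2,4}$. After at most two exchanges we have a spanning forest with two trees.

We try all $(r-2)$-subsets of $R$. So we may assume that $T$ consists of two trees $S_1,S_2$, and that $(*)$ holds for $|D|\le5$. From now on, transversals refer to this new $T$.

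\smallskip\noindent\textbf{Step 2: locating the edges of $T$.}
Switch so that $T$ is positive. For a vertex set, its \emph{indicator} is the functional equal to $1$ on the corresponding frame vectors and to $0$ on the others. Let $x_i$ be the indicator of $S_i$. These functionals vanish on $T$, so there are boundedly many possibilities for them, and we try them all.

The four classes are the sets $X_i$ of negative edges within $S_i$, and the sets $X_+$ and $X_-$ of positive and negative links between the trees. Choose signs so that $x_1=1$ on $X_1\cup X_+\cup X_-$ and $x_2=1$ on $X_2$. Then $x_2=-1$ on $X_+$ and $x_2=1$ on $X_-$.

For $f\in T$, let $\Phi_f$ be the set of functionals that vanish on $T-f$ but not on $f$. Its members agree up to sign and the addition of a member of $\spn{x_1,x_2}$. If $f\in S_i$, then $\Phi_f$ contains the indicators of the two components of $S_i-f$. We make three definitions.
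\begin{itemize}
\item The edge $f$ \emph{fits} $i$ if some $\varphi\in\Phi_f$ vanishes on $X_{3-i}$ and $\varphi/x_i$ takes at most two values on $X_+\cup X_-$. Every edge of $S_i$ fits $i$.
\item It is \emph{constant} if the members of $\Phi_f$ are constant on each of the four classes.
\item It is \emph{flexible} if it is not constant and fits both $1$ and $2$.
\end{itemize}

\smallskip\noindent\textbf{Claim 1.} \emph{At most $16$ edges of $T$ are constant.}

First consider the constant edges $f$ that are coloops of $M|\cl(T)$. The values of a member of $\Phi_f$ on the four classes give a nonzero vector in the two-dimensional space $GF(3)^4/\spn{x_1,x_2}$. Two edges that gave the same direction would be a series pair. So there are at most four such edges.

Any other constant edge $f$ lies on the path in $T$ between the ends of some $g\in\cl(T)-T$. Since $M$ is simple, $f$ has an end $v$ in the interior of this path. Let $R$ be the union of $T$ and a fixed transversal. If $v$ had degree two in $R$, it would have degree one in the non-graphic set $(R-f)\cup g$, which would then have a coloop. So $v$ has degree at least three in $R$. But $R$ has $r$ vertices, $r+2$ edges and minimum degree at least two. Hence the degrees that exceed two sum to at most $12$. This proves the claim.

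\smallskip\noindent\textbf{Claim 2.} \emph{If $f\in S_i$ is flexible, then every edge of $X_i$ joins the two components of $S_i-f$, and both components meet $X_+\cup X_-$.}

Take $i=1$, and let $\varphi$ be the indicator of a component of $S_1-f$. It vanishes on $X_2$. It is constant on $X_1$, because $f$ fits $2$. Therefore it takes both values $0$ and $1$ on one of $X_+,X_-$, which proves the second assertion.

If the first assertion fails, we can choose the component so that $\varphi=0$ on $X_1$. Since $f$ is not a coloop in the union of $T$ and any transversal, $\varphi$ is then identically $1$ on the other of $X_+,X_-$. As $x_2$ has opposite signs on these two classes, $\varphi/x_2$ takes three values on $X_+\cup X_-$. The members of $\Phi_f$ that vanish on $X_1$ have the form $\pm\varphi+\mu x_2$, so the same is true of all of them. Thus $f$ does not fit $2$, a contradiction.

\smallskip\noindent\textbf{Step 3: the lists.}
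Suppose that there are flexible edges $f_1\in S_1$ and $f_2\in S_2$, and put $F=\cl(T-\{f_1,f_2\})$. By Claim~2, the four-vertex graph $\Sigma/F$ has no half-edge. Deleting a vertex that comes from $S_i$ leaves a negative cycle on the two vertices from $S_{3-i}$, with the third vertex attached to it. So $\Sigma/F$ is rigid. We list these flats for all pairs $f_1,f_2\in T$.

Otherwise all flexible edges lie in one tree. An edge that is neither constant nor flexible fits only its own tree. By Claim~1, this leaves at most $2^{17}$ candidates for the partition of $T$ into $S_1$ and $S_2$. For the correct one, take $e_1\in X_1$ and $e_2\in X_2$. Then $\spn{S_1\cup e_1}$ and $\spn{S_2\cup e_2}$ are complementary coordinate subspaces. The component in the first of them of an element of $X_+$ is a joint. We list this vector for each candidate for which it is defined and nonzero.
\end{proof}

We can now combine the reductions.

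\begin{theorem}\label{thm:rec}
Given a matrix over $GF(3)$, one can decide in polynomial time whether its matroid is signed-graphic, and find a representation if it is.
\end{theorem}
\begin{proof}
We may assume that the matroid is simple, connected and not graphic. Start with the system of clusters $\{0,e\}$ for $e\in E$, and repeat the following steps. Throughout, $M=M(\cP)$ remains connected and non-graphic.
\begin{enumerate}
\item If an element is prescribed, finish by Theorem~\ref{thm:reduce}.

\item If $M$ has a series pair $Y$, reject if its deletion fails. Otherwise pass to $\cP\circ Y$ and return to step~1. This is valid by Lemma~\ref{lem:valid}(iii). The new matroid is the simplification of a series contraction of $M$, so it is not graphic.

\item Greedily find a maximal independent set $T$ such that $M/T$ is not graphic. By maximality, $M/T$ has a spanning restriction isomorphic to $U_{2,4}$, $M^*(K_5)$ or $M^*(K_{3,3})$.

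\item If $r(M/T)>2$, then $M/T$ has rank at most six and, again by maximality, no $U_{2,4}$ minor. It is therefore binary, and its simplification is $3$-connected. By Lemma~\ref{lem:rigid}, every realization contracts to a rigid representation of $M/\cl(T)$. So Lemma~\ref{lem:2sat} with $F=\cl(T)$ decides the problem.

\item If $r(M/T)=2$, test condition $(*)$ of Lemma~\ref{lem:line}. A set $T\cup D$ has at most $r+5$ elements. If it spans $M$, its cocircuits have at most six elements. So it suffices to test the non-spanning sets obtained from $T\cup D$ by deleting at most six elements. If one of them is not graphic, some component of its closure is a proper non-graphic anchor. Apply Theorem~\ref{thm:reduce} and, unless it rejects, return to step~1.

\item If $(*)$ holds, compute the lists of Lemma~\ref{lem:line}. For each listed vector $a$, add the cluster $\{0,a,-a\}$ to $\cP$ and solve the resulting system by Theorem~\ref{thm:reduce}. For each listed flat, apply Lemma~\ref{lem:2sat}. By Lemma~\ref{lem:line}, one of these attempts yields a realization if $\cP$ has any.
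\end{enumerate}
Each return to step~1 lowers the rank and adds only $O(r)$ points to the system. Steps~4 and~6 end the computation, and the calls made in step~6 do not branch further. The running time is therefore polynomial. Undoing the reductions turns a realization of the last system into a representation of the given matroid.
\end{proof}

\end{document}
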